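# Wave-function engineering with a nearly optimal number of single photons and homodyne feedforward

Claude

*Autonomous unpublished manuscript*

## Abstract

We propose and analyze a setup that generates an arbitrary superposition of up to $n$ photons in one optical mode. Its only non-Gaussian inputs are single photons, and its only measurements are homodyne measurements. Without postselection of the output, the setup reaches trace distance $\epsilon$ from any target with $n\,\mathrm{polylog}(n/\epsilon)$ single photons. For $\epsilon\le10^{-3}$, some targets need at least $n$ photons, so the cost is optimal up to the logarithmic factor. The setup teleports the target out of a register of grid-state qubits through an array of small four-component cat states. We show how to generate these cat states with exponentially small error at polynomial cost.

## I. Introduction

Gaussian operations and homodyne detection are the most scalable tools of continuous-variable optics, but universal quantum information processing also needs non-Gaussian states. These are the expensive ingredient, so it is important to know how many elementary non-Gaussian states a given target requires.

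Any finite superposition of Fock states can be heralded by photon addition or subtraction [1,2], or by homodyne conditioning on small superpositions [3]. Asavanant *et al.* [4] proposed a programmable version based on conditional teleportation with photon-subtracted entanglement. Each step multiplies the wave function by a factor whose root is set by a homodyne outcome. Their scheme covers polynomials with real roots, and they left general complex wave functions open. Every step is conditioned on a window of outcomes, so fidelity is traded against success probability.

Breeding and feedforward raise the rates for particular targets, such as cat states and Gottesman-Kitaev-Preskill (GKP) states [5–9]. Heralding probabilities in setups with photon counting have also been optimized [10,11]. For arbitrary targets, deterministic constructions are known when a stronger interaction is available. Examples are a number of Kerr gates polynomial in $n$ and $1/\epsilon$ [12], and qubit-controlled displacements [13–15]. In the other direction, the stellar rank and phase-space majorization limit what Gaussian protocols can do [16–18]. To our knowledge, no protocol based on single photons and homodyne detection has been shown to approach the stellar-rank bound for arbitrary targets.

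In this paper, we give such a protocol. It uses the non-Gaussian resource of Ref. [4] in its simplest form, together with Gaussian unitaries and feedforward. It generates every state with at most $n$ photons, including complex wave functions, at a cost nearly linear in $n$ and polylogarithmic in $1/\epsilon$. Breeding, GKP logic and the sampling of a wave function in a qubit register are known ideas. Two further ingredients give the new scaling:

1. An interferometer turns $O(K^2)$ small cat states into a qubit-controlled coherent state on a $K\times K$ lattice, without leaking information about the qubits.
2. A procedure converts imperfect bred states into exponentially accurate cat states, without photon counting.

Section II fixes the notation. Section III states the main result and derives it from two resources, which are generated in Sec. IV. Section V treats optimality and the limitations of the model, and Sec. VI concludes.

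## II. Notations

### A. Protocols and cost

We take $[\hat x,\hat p]=i$ and $\hat a=(\hat x+i\hat p)/\sqrt2$. Displacements are written either as $\hat W(w)=e^{i(v\hat x-u\hat p)}$ with $w=(u,v)$, or as $\hat D(z)=e^{z\hat a^\dagger-z^*\hat a}$. If $\phi_0$ is the vacuum wave function, the coherent state $|z\rangle$ has

$$\langle p|z\rangle=\phi_0(p)E_z(p),\qquad E_z(p)=\exp\!\left[-i\sqrt2\,zp+\tfrac12(z^2-|z|^2)\right].\tag{1}$$

The letters $C$ and $c$ denote positive absolute constants whose values may change from line to line.

A *protocol* uses vacua, single photons, Gaussian unitaries, homodyne measurements, storage, discarding and classical control, all ideal. Its *cost* is the largest number of single photons used in any run. The resource $|\mathrm{NGES}(1,0)\rangle$ of Ref. [4] is made by subtracting one photon from a squeezed vacuum and mixing the result with a second squeezed vacuum. Since $\hat a\hat S(r)|0\rangle\propto\hat S(r)|1\rangle$ for the squeezing operator $\hat S(r)$, this resource is equivalent to one single photon under Gaussian unitaries.

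A procedure has *error* $\delta$ if its output, together with its classical record, is within trace distance $\delta$ of the stated ideal. Errors add under composition, so we may replace each ancilla by its ideal version. A state is *known* if the record determines it.

A repeat-until-success procedure of expected cost $T$ can be restarted whenever it has used $2T$ photons, and abandoned after $\lceil\log_2(1/\delta)\rceil$ attempts. This gives cost $O(T\log(1/\delta))$ and an additional error $\delta$. We use this conversion throughout.

### B. GKP qubits

The ideal GKP codewords are $|\bar j\rangle\propto\sum_k|x=(2k+j)\sqrt\pi\rangle$ for $j=0,1$ [19]. The states $\hat W(w)|\bar j\rangle$, with $u,v\in[-\sqrt\pi/2,\sqrt\pi/2)$, form a basis of the mode. Writing them as $|j\rangle_L\otimes|w\rangle$ splits the mode into a logical qubit and a *gauge* [20,21]. A wave function $\psi(x)$ has amplitudes

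$$\psi_j(u,v)=\pi^{-1/4}\sum_k e^{-iv[(2k+j)\sqrt\pi+u/2]}\,\psi\big(u+(2k+j)\sqrt\pi\big).\tag{2}$$

The shifts $u$ and $v$ are the values of $\hat x$ and $\hat p$ modulo $\sqrt\pi$. We write $\mathcal G_s$ for the space of gauge states supported on $|u|,|v|\le s$.

## III. Proposed setup

### A. Main result and resources

**Theorem.** *For every $n\ge1$, every $0<\epsilon\le1/2$ and every state $|\psi\rangle=\sum_{k=0}^n\psi_k|k\rangle$, there is a protocol of cost at most*

$$C\,n\,[\log_2(n/\epsilon)]^{C}\tag{3}$$

*whose output, averaged over all measurement outcomes, is within trace distance $\epsilon$ of $|\psi\rangle$. For $\epsilon\le10^{-3}$, every protocol for the Fock state $|n\rangle$ has cost at least $n$, even if postselection is allowed.*

The lower bound is proved in Sec. V A. The upper bound uses two resources.

**Proposition 1.** *A circuit of $S$ one- and two-qubit gates, with computational-basis preparations, measurements and classical control, can be run on logical qubits with error $\delta$ at cost $S\,\mathrm{polylog}(S/\delta)$. Input modes may have any gauge in $\mathcal G_{1/20}$, and the logical action does not depend on it.*

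**Proposition 2.** *Let $J$ be a sufficiently large integer and $\alpha=1/(4\sqrt J)$. The state*

$$|\mathrm H\rangle=\frac12\sum_{j=0}^{3}|j\rangle_L\,\big|i^{j}(1+i)\alpha\big\rangle\tag{4}$$

*of two logical qubits and one ordinary mode can be generated with error $O(2^{-J})$ at cost $J^{O(1)}$. The gauges lie in $\mathcal G_{1/20}$.*

The state $|\mathrm H\rangle$ is a small four-component cat state whose components are labeled by qubits. In the rest of this section both resources are treated as exact, and their errors are added at the end.

### B. Controlled coherent states

Let two data qubits hold signs $\sigma,\sigma'=\pm1$, and define $j_0$ by $\sigma+i\sigma'=i^{j_0}(1+i)$. Take a copy of $|\mathrm H\rangle$, subtract $j_0$ from its label modulo 4, and measure the label. The outcome $\ell$ is uniform for every $j_0$, and the mode is left in $|i^{j_0+\ell}(1+i)\alpha\rangle$. A phase rotation by $-\pi\ell/2$ then completes the isometry

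$$|\sigma,\sigma'\rangle_L\mapsto|\sigma,\sigma'\rangle_L\,|\alpha(\sigma+i\sigma')\rangle.\tag{5}$$

We now enlarge these four amplitudes to a lattice. Let $K+1$ be a power of two, and let $\Lambda_K$ consist of the points

$$z=\alpha(2k-K)+i\alpha(2l-K),\qquad k,l=0,\dots,K.\tag{6}$$

A register state $|z\rangle_L$ stores $k$ and $l$ in binary. With $O(K\log K)$ gates, compute signs $\sigma_r$ and $\sigma'_t$ for $r,t=1,\dots,K$, where $\sigma_r=+1$ exactly when $r\le k$, and $\sigma'_t=+1$ exactly when $t\le l$. Then $z=\alpha\sum_r\sigma_r+i\alpha\sum_t\sigma'_t$.

Apply Eq. (5) to every pair $(\sigma_r,\sigma'_t)$. This gives a $K\times K$ array of modes with amplitudes $\alpha(\sigma_r+i\sigma_t')$. Let $O$ be a real orthogonal matrix whose first row has all entries $K^{-1/2}$. After the passive interferometer $O\otimes O$, mode $(r,t)$ has amplitude

$$\alpha\sqrt K\left[(O\sigma)_r\,\delta_{t1}+i\,\delta_{r1}(O\sigma')_t\right].\tag{7}$$

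Mode $(1,1)$ is in the state $|z\rangle$. The rest of the first column has real amplitudes, the rest of the first row has imaginary amplitudes, and all other modes are in the vacuum.

Measure $\hat p$ on the rest of the first column and $\hat x$ on the rest of the first row. For real $\xi$,

$$\langle p|\xi\rangle=\phi_0(p)e^{-i\sqrt2\xi p},\qquad\langle x|i\xi\rangle=\phi_0(x)e^{i\sqrt2\xi x}.\tag{8}$$

The outcome distribution is therefore independent of the data. The only back-action is a known phase that is linear in the signs, and $2K$ single-qubit rotations remove it. After uncomputing the signs, we have implemented

$$|z\rangle_L\mapsto|z\rangle_L|z\rangle\qquad(z\in\Lambda_K)\tag{9}$$

with $K^2$ copies of $|\mathrm H\rangle$ and $O(K^2)$ gates.

The array is what makes the unwanted outputs harmless. Each of them carries data in only one quadrature, so measuring the other quadrature erases the data.

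### C. Output states

Let $h=2\alpha$ be the lattice spacing. Choose the smallest admissible $K$ with $\alpha K\ge\sqrt n+3\sqrt J$, so that $K^2=O(J(n+J))$. The setup has three steps.

1. Prepare the register in the state proportional to
$$|\Psi\rangle_L=\frac h{\sqrt\pi}\sum_{z\in\Lambda_K}\langle z|\psi\rangle\,|z\rangle_L.\tag{10}$$
This takes $O(K^2)$ gates, since any $b$-qubit state takes $O(2^b)$ gates [22].
2. Apply Eq. (9).
3. Measure the register in the Fourier basis $\langle\gamma|z\rangle_L=e^{\gamma z^*-\gamma^*z}/(K+1)$, and apply $\hat D(-\gamma)$ to the mode.

Here $\gamma$ takes $(K+1)^2$ values in $\frac{\pi}{h(K+1)}(\mathbb Z+i\mathbb Z)$, chosen so that $|\mathrm{Re}\,\gamma|,|\mathrm{Im}\,\gamma|\le\pi/(2h)$.

The analysis rests on the antinormal-ordering identity

$$\int\frac{d^2z}{\pi}\,e^{\gamma z^*-\gamma^*z}|z\rangle\langle z|=e^{-\gamma^*\hat a}e^{\gamma\hat a^\dagger}=e^{-|\gamma|^2/2}\hat D(\gamma).\tag{11}$$

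Its right-hand side is proportional to a unitary, as in teleportation. Let $\Lambda$ be the infinite lattice that extends $\Lambda_K$. Poisson summation of Eq. (11), applied to $|\psi\rangle$, gives

$$\frac{h^2}\pi\sum_{z\in\Lambda}e^{\gamma z^*-\gamma^*z}|z\rangle\langle z|\psi\rangle=\sum_{q\in\frac\pi h(\mathbb Z+i\mathbb Z)}\pm\, e^{-|\gamma+q|^2/2}\hat D(\gamma+q)|\psi\rangle,\tag{12}$$

with a plus sign for $q=0$. Since $\pi/h=2\pi\sqrt J$, the terms with $q\neq0$ have total norm $O(e^{-\pi^2J/2})$.

Next we bound the points outside $\Lambda_K$. For $|z|\ge\sqrt n$, the Cauchy-Schwarz inequality and the Chernoff bound for the Poisson distribution give

$$|\langle z|\psi\rangle|^2\le\sum_{k=0}^ne^{-|z|^2}\frac{|z|^{2k}}{k!}\le e^{-|z|^2}\left(\frac{e|z|^2}{n}\right)^{n}\le e^{-(|z|-\sqrt n)^2}.\tag{13}$$

Outside $\Lambda_K$ we have $|z|\ge\sqrt n+3\sqrt J$, so $|\langle z|\psi\rangle|\le e^{-2J}e^{-(|z|-\sqrt n)^2/4}$. These points contribute a norm $O(\sqrt n\,e^{-2J})$ to Eq. (12).

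The unnormalized state of the mode for outcome $\gamma$, before the displacement, is therefore

$$\frac{\sqrt\pi}{h(K+1)}\left[e^{-|\gamma|^2/2}\hat D(\gamma)|\psi\rangle+|\Delta_\gamma\rangle\right],\qquad\|\Delta_\gamma\|=O(\sqrt n\,e^{-2J}).\tag{14}$$

The same estimate at $\gamma=0$, projected on $\langle\psi|$, shows that $\|\Psi\|^2=1+O(\sqrt n\,e^{-2J})$. After the displacement, only $|\Delta_\gamma\rangle$ has a component orthogonal to $|\psi\rangle$. Summing over all outcomes gives an infidelity $O(nJe^{-4J})$.

We now add the errors of the resources. Using Proposition 1 with $\delta=2^{-J}$, the total trace distance is

$$O(K^22^{-J})+O(\sqrt{nJ}\,e^{-2J}).\tag{15}$$

This is below $\epsilon$ for $J=\lceil2\log_2(n/\epsilon)\rceil+C$. The cost is $K^2J^{O(1)}=nJ^{O(1)}$, which proves Eq. (3) given the two propositions.

## IV. Generation of the resource states

### A. Cat states with imperfect peaks

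We start with the homodyne breeding of Refs. [3,5]. We add a selection rule that keeps the two peaks balanced, so that every level succeeds with constant probability.

**Lemma 1.** *There is a constant $\kappa>0$ with the following property. For $0<\theta\le1/4$, one can generate, with error $\delta$ and at cost $\mathrm{poly}(1/\theta,\log(1/\delta))$, a known normalized real wave function*

$$f_0(x)+f_1(x-\sqrt\pi),\qquad\mathrm{supp}\,f_j\subset[-\theta,\theta],\qquad|\langle f_0|f_1\rangle|\ge\kappa.\tag{16}$$

*Proof.* Let $\varphi(y)=ye^{-y^2/2}$. For $N$ a power of two, call $\Phi(x)=\prod_{i=1}^N\varphi(y_i(x))$ a *level-$N$ state* if the $y_i$ are real affine functions and the following hold:

- (a) $|\Phi|$ has local maxima at $x=\pm1$.
- (b) $|y_i(x)-x|\le1/20$ at $x=\pm1$, and hence on $[-1,1]$.
- (c) The imbalance $I=\ln|\Phi(1)/\Phi(-1)|$ satisfies $|I|\le1$.

A single photon is a level-1 state.

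Put $U=-\ln|\Phi|$. For $|x|\ge1/2$ we have $|y_i|\ge0.45$, and the slopes $y_i'$ lie in $[0.95,1.05]$. Thus $U''=\sum_iy_i'^2(1+y_i^{-2})$ lies in $[0.9N,7N]$, and

$$e^{-3.5N(x\mp1)^2}\le\left|\frac{\Phi(x)}{\Phi(\pm1)}\right|\le e^{-0.45N(x\mp1)^2}\qquad(\pm x\ge1/2).\tag{17}$$

For $|x|\le1/2$, each factor obeys $|\varphi(y_i(x))|\le\varphi(0.55)\le e^{-1/5}|\varphi(y_i(\pm1))|$. Hence $|\Phi(x)|\le e^{-N/5}|\Phi(\pm1)|$ there.

Together with (c), these bounds show that $\|\Phi\|^2$ is within constant factors of $|\Phi(1)|^2/\sqrt N$. The normalized probability density is therefore at least $c\sqrt N$ within $1/(2\sqrt N)$ of either peak. Its weight at distance more than $\theta$ from both peaks is at most $C\sqrt Ne^{-cN\theta^2}$.

To double the level, take three level-$N$ states. Two of them, $\Phi$ and $\tilde\Phi$, have values of $|I|$ that differ by at most $1/2$. Reflect one if necessary, so that $|I+\tilde I|\le1/2$. Measure $m=x_2-x_1$ with a SUM gate and a homodyne detector, and accept if $|m|\le1/(100\sqrt N)$. By the density bound, this happens with probability at least a constant $q_0$. The output is $\Phi(x)\tilde\Phi(x+m)$.

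By convexity, its maxima $x_\pm$ lie between $\pm1$ and $\pm1-m$. By Eq. (17), the logarithm of its modulus at $x_\pm$ is within $3.5Nm^2$ of $\ln|\Phi(\pm1)\tilde\Phi(\pm1)|$, and not above it. The new imbalance is thus at most $1/2+3.5Nm^2<1$ in modulus.

A squeezing and a displacement move $x_\pm$ back to $\pm1$. Each value $y_i(\pm1)$ then changes by at most $1.05|m|$. Over all levels these changes sum to at most $0.0105/(1-2^{-1/2})<1/20$, so (b) is preserved. The output is a level-$2N$ state.

The expected cost grows by at most a factor $3/q_0$ per level, so it is polynomial in $N$. Take $N=O(\theta^{-2}\log(1/\theta\delta))$ and move the peaks to $0$ and $\sqrt\pi$. Truncating the tails gives the ideal state (16) within error $\delta$. Each peak has constant sign, so the density bound gives the constant overlap. ∎

The peaks $f_0$ and $f_1$ are not Gaussian, and they differ from each other and from run to run. We will use only their supports and their overlap.

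### B. Grid states

The following is the phase-estimation form of cat breeding [6,7], adapted to imperfect peaks.

**Lemma 2.** *For $0<s\le1/40$, one can generate a known pure state $|0\rangle_L\otimes|g\rangle$ with $g\in\mathcal G_s$, with error $\delta$ and at cost $\mathrm{poly}(1/s,\log(1/\delta))$.*

*Proof.* Take $M+1$ states from Lemma 1 with $\theta=s/(2M+2)$, and stretch each by a factor of 2. Their peaks are then at $0$ and $2\sqrt\pi$. The numbers $V_i=\langle e^{2i\sqrt\pi\hat p_i}\rangle$ are known, and $|V_i|\ge\kappa$.

Use SUM gates to form an output mode with $\hat x_{\rm out}=\sum_{i=0}^M\hat x_i$ and $\hat p_{\rm out}=\hat p_0$. Measure $m_i=p_i-p_0$ for $i=1,\dots,M$. These observables commute with both output quadratures. Hence $x_{\rm out}$ stays within $s$ of $2\sqrt\pi\mathbb Z$, and the joint distribution of $p_{\rm out}$ and the outcomes is that of independent variables $p_i$.

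From the outcomes, compute

$$Z=\frac1M\sum_{i=1}^M\frac{e^{2i\sqrt\pi m_i}}{V_i}=e^{-2i\sqrt\pi p_{\rm out}}\,\frac1M\sum_{i=1}^M\frac{e^{2i\sqrt\pi p_i}}{V_i}.\tag{18}$$

The terms of the last average are independent, have mean 1, and have modulus at most $1/\kappa$. By Hoeffding's inequality, the average is within $s$ of 1 except with probability $4e^{-M\kappa^2s^2/4}$. Outside this event, a momentum displacement by $\arg Z/(2\sqrt\pi)$ puts $p_{\rm out}$ within $s$ of $\sqrt\pi\mathbb Z$.

The conditional output state is pure, and its mean weight outside $|0\rangle_L\otimes\mathcal G_s$ is at most the probability above. Projecting on this subspace defines the ideal state, and $M=O(s^{-2}\log(1/\delta))$ suffices. ∎

### C. Logical operations

We now prove Proposition 1 with standard GKP methods [19,20]. The Gaussian unitaries for the logical Clifford generators satisfy $\hat U\hat W(w)|\bar\psi\rangle=\hat W(w')\hat U|\bar\psi\rangle$, with $w'$ linear in $w$. As long as the shifts stay inside the cell, each acts as the logical gate tensored with a gauge operation. Each at most doubles the largest shift. Rounding a homodyne outcome measures the logical qubit exactly.

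Error correction uses two ancillas from Lemma 2, one of them Fourier transformed, with shifts $(u_1,v_1)$ and $(u_2,v_2)$. SUM gates and homodyne detection yield the syndromes $u+u_1$ and $v-v_1-v_2$ modulo $\sqrt\pi$. Displacing by minus the syndromes leaves the shift $(u_2-u_1,v_2)$.

The logical CNOT gates act trivially on these ancillas. On $\mathbb C^2\otimes\mathcal G_{1/2}$, the Kraus operators of error correction therefore have the form

$$1\otimes A_m,\qquad A_m:\mathcal G_{1/2}\to\mathcal G_{2s}.\tag{19}$$

Correcting after every gate gives exact Clifford circuits. Note also that the syndromes are functions of commuting shifts. The probability of any set of syndromes is thus the expectation value of a function of the input shift $w$.

Magic states come from the vacuum, as in Ref. [23]. The vacuum is Fourier invariant, so its amplitude vector (2) at $w=0$ is proportional to the $+1$ eigenvector of the Hadamard gate. This vector is nonzero and continuous in $w$. Apply error correction to the vacuum, and accept if both syndromes lie in a small fixed window around zero. For small enough constant $s$, acceptance has constant probability and the logical infidelity is below $0.01$.

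Below infidelity $0.14$, Clifford operations distill such states to error $\delta$ from $\mathrm{polylog}(1/\delta)$ copies [24]. By the Solovay-Kitaev theorem, any one- or two-qubit gate is approximated to error $\delta$ by $\mathrm{polylog}(1/\delta)$ Clifford and $T$ gates [25]. Choosing the error of each ancilla and gate to be $\delta/\mathrm{poly}(S/\delta)$ proves Proposition 1.

### D. Disentangling the gauge

An ordinary mode that is coupled to a GKP qubit also becomes entangled with its gauge. Error correction does not remove this entanglement, which would leave the mode mixed. We now remove it.

Let $X$ be a vector of the gauge and any other system. Let $\Pi$ project two copies of the gauge on their antisymmetric subspace, and define the concurrence [26]

$$\mathcal C(X)=\|\Pi(X\otimes X)\|.\tag{20}$$

For normalized $X$ with reduced state $\rho$, we have $\mathcal C^2=(1-\mathrm{tr}\rho^2)/2$. This makes $\mathcal C$ concave in $\rho$, so $\int dm\,\mathcal C(A_mX)\le\mathcal C(X)$ for any instrument on the gauge.

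Write $X=X_0+X_1$, where $X_0$ is the leading term of the Schmidt decomposition. Since $\mathrm{tr}\rho^2$ is at most the largest eigenvalue of $\rho$,

$$\|X\|\,\|X_1\|\le\sqrt2\,\mathcal C(X).\tag{21}$$

The next lemma contracts $\mathcal C$. Antisymmetric products are used in a similar way in the theory of quantum trajectories [27].

**Lemma 3.** *Let $\delta$ be small and $s=c/\sqrt{\log(1/\delta)}$. With error $\delta$ and at cost $\mathrm{polylog}(1/\delta)$, one can apply an instrument $1\otimes A_m$ that preserves $\mathbb C^2\otimes\mathcal G_{2s}$ and satisfies*

$$\int dm\,\mathcal C(A_mX)\le\tfrac12\,\mathcal C(X).\tag{22}$$

*Proof.* Prepare two squeezed vacua with joint position wave function $G(y)$, of width $y_0=c'/\sqrt{\log(1/\delta)}$. Within error $O(\delta)$, we may truncate $G$ to $|y_1|,|y_2|\le1/4$. Apply the Gaussian unitary $\exp[i(\hat y_2\hat x-\hat y_1\hat p)]$, and measure the two ancilla momenta $k$.

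We have $\hat W(y)\hat W(w)=e^{i\chi(y,w)}\hat W(y+w)$, with $\chi$ bilinear and antisymmetric. The measurement therefore acts only on the gauge, with Kraus operators

$$(B_kf)(w')=\frac{e^{-ik\cdot w'}}{2\pi}\int d^2w\,e^{ik\cdot w}\,G(w'-w)\,e^{i\chi(w',w)}f(w).\tag{23}$$

Let $B_k^0$ be the rank-one operator obtained by replacing $G(w'-w)e^{i\chi}$ with $G(w')$, and put $B_k^1=B_k-B_k^0$. Plancherel's theorem gives

$$\int d^2k\,\|B_kY\|^2=\int d^2k\,\|B^0_kY\|^2=\|Y\|^2,\qquad\int d^2k\,\|B_k^1Y\|^2\le\eta^2\|Y\|^2.\tag{24}$$

Here $\eta$ is the supremum of $\|G(\cdot-w)e^{i\chi(\cdot,w)}-G\|$ over $|u|,|v|\le2s$. It is $O(s/y_0+\delta)$, so we can arrange $\eta\le1/12$.

The projector $\Pi$ annihilates $B_kX_0\otimes B_kX_0$, and also $\Pi(B_k^0\otimes B_k^0)=0$. Hence

$$\Pi(B_kX\otimes B_kX)=\Pi\,(B_k^1\otimes B_k+B_k^0\otimes B_k^1)(X_1\otimes X+X_0\otimes X_1).\tag{25}$$

Each of the four terms contains one $B^1_k$ and one $X_1$. By Eq. (24) and the Cauchy-Schwarz inequality, the norm of each integrates to at most $\eta\|X_1\|\|X\|$. Equation (21) then gives

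$$\int d^2k\,\mathcal C(B_kX)\le4\sqrt2\,\eta\,\mathcal C(X)\le\tfrac12\mathcal C(X).$$

Finally, apply error correction. It restores $\mathcal G_{2s}$ and cannot increase the mean concurrence. ∎

Physically, the squeezed ancillas blur the gauge over a range much wider than its support. The new gauge state then depends only weakly on the old one.

### E. Controlled displacements

Take a cat state from Lemma 1 in a mode C, and let B be any other mode. Apply the following steps:

1. Couple the modes by $e^{-i\lambda\hat x_{\rm C}\hat p_{\rm B}}$, with $\lambda>0$.
2. Apply error correction to C, and accept only if the $v$ syndrome has modulus at most $1/4$.
3. Apply Lemma 3 to C, $R$ times.

We show that, on a set of outcomes of constant weight, this displaces B under the control of the logical qubit, up to a small and known distortion.

By Eq. (2), the cat state is $\sum_j|j\rangle_L\otimes g_j$, where

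$$g_j(u,v)=\pi^{-1/4}e^{-iv(j\sqrt\pi+u/2)}f_j(u).\tag{26}$$

The acceptance probability in step 2 is a function $\Theta(v)\in[0,1]$. It equals 1 for $|v|\le0.2$ and vanishes for $|v|>0.3$. Equation (19) therefore applies to the accepted outcomes. Let $m$ be the full record of steps 2 and 3, and $A_m$ the total gauge operator. Integrating over the accepted records gives

$$\int dm\,\|A_mg_0\|\|A_mg_1\|\ge|\langle g_0|\Theta|g_1\rangle|=\frac{|\langle f_0|f_1\rangle|}{\sqrt\pi}\left|\int dv\,\Theta(v)e^{-i\sqrt\pi v}\right|\ge\kappa_1,\tag{27}$$

where $\kappa_1=\kappa/6$.

To treat all states of B at once, introduce a formal reference system with orthonormal basis $|j,r\rangle$, and define

$$X=\sum_{j=0}^1\sum_{r=0}^\infty\left(\frac u{2\theta}\right)^{r}g_j\otimes|j,r\rangle,\qquad\|X\|^2\le\frac43.\tag{28}$$

Give the accepted records the weight $\nu(dm)=\|A_mX\|^2dm$, whose total is at most $4/3$. The ratio $\|A_mg_0\|\|A_mg_1\|/\|A_mX\|^2$ is at most $1/2$. By Eq. (27), it is at least $\kappa_1/3$ on a set of weight at least $10\kappa_1/9$. On that set, $\|A_mg_j\|\ge(\kappa_1/3)\|A_mX\|$ for both $j$.

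Lemma 3 gives $\int dm\,\mathcal C(A_mX)\le\frac432^{-R}$. By Eq. (21) and Markov's inequality, the records with $\|(A_mX)_1\|>2^{-R/2}\|A_mX\|$ have weight at most $2\cdot2^{-R/2}$. For large $R$, removing them leaves a set $\Omega$ with $\nu(\Omega)\ge\kappa_1$. We keep only the records in $\Omega$.

For $m\in\Omega$, let $\zeta_m$ be the leading Schmidt vector of $A_mX$ in the gauge. Then

$$\frac{A_mX}{\|A_mX\|}=\zeta_m\otimes\sum_{j,r}\omega_{jr}|j,r\rangle+Y_m,\qquad\|Y_m\|\le2^{-R/2}.\tag{29}$$

The coefficients are known, and they satisfy $|\omega_{jr}|\le1$ and $|\omega_{j0}|\ge\kappa_1/4$.

Let $p$ be the momentum of B. Step 1 multiplies $g_j$ by $e^{-i\lambda(j\sqrt\pi+u)p}$. Expanding $e^{-i\lambda up}$ in powers of $u/2\theta$, the Kraus operator on B, divided by $\|A_mX\|$, is

$$\zeta_m\otimes\sum_j|j\rangle_L\,e^{-i\lambda j\sqrt\pi p}\sum_{r\ge0}\omega_{jr}\frac{(-2i\lambda\theta p)^r}{r!},\tag{30}$$

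plus a remainder of norm at most $2^{-R/2}e^{2\lambda\theta|p|}$. Both Eq. (30) and the full operator have norm at most $e^{2\lambda\theta|p|}$.

Equation (30) contains no entanglement with the gauge. The imperfection of the cat state survives only as a known power series in $p$.

### F. Four-component cat states

We now prove Proposition 2. Let $d=2^b$ be the smallest power of two above $2J^2$. Start with B in the vacuum, and apply Sec. IV E with $b$ independent cat states and couplings $\lambda_i=2^i\alpha/\sqrt\pi$, for $i=0,\dots,b-1$. Then displace B by $-\alpha d/2$ in position, and label the register by $k=\sum_i2^ij_i-d/2$.

Up to the factor $\prod_i\|A_{m_i}X_i\|$ and a product state of the gauges, the result is

$$\sum_{k=-d/2}^{d/2-1}c_k|k\rangle_L\,F_k(\hat p)|0\rangle,\qquad F_k(p)=e^{-ik\alpha p}[1+\varepsilon_k(p)],\tag{31}$$

with $|c_k|\ge(\kappa_1/4)^b=J^{-O(1)}$.

Put $C_1=4/\kappa_1$. After division by $\omega_{j0}$, the Taylor coefficients of the series in Eq. (30) are bounded in modulus by those of $e^{2C_1\lambda\theta p}$. Hence those of $\varepsilon_k$ are bounded by those of $e^{\tau p}-1$, where $\tau=2C_1\theta\alpha d/\sqrt\pi$. Choose $\theta=\sqrt\pi/(8C_1d)$, so that $\tau=\alpha/4$. The remainder omitted from Eq. (31) then has norm at most

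$$b\,2^{-R/2}\,\|e^{\tau|p|}\phi_0\|\le2b\,2^{-R/2}.$$

The distortions $\varepsilon_k$ are not exponentially small. Because they are known, however, the register can compensate for them.

**Lemma 4.** *For every $z$ with $|z|=\sqrt2\alpha$, there are coefficients $a_k$, with $|k|\le J^2$ and $\sum_k|a_k|\le2e^\pi$, such that*

$$\Big\|\sum_ka_kF_k(\hat p)|0\rangle-|z\rangle\Big\|\le C\,2^{-J}.\tag{32}$$

*Proof.* For a power series $E(p)=\sum_rE_rp^r$, define $\|E\|_*=\sum_r|E_r|(\pi/2\alpha)^r$. For a trigonometric polynomial $T=\sum_kt_ke^{-ik\alpha p}$, define $\|T\|_1=\sum_k|t_k|$.

On the interval $|p|\le2\sqrt J$, we have $|\sin\alpha p|\le1/2$ and $p=\alpha^{-1}\arcsin(\sin\alpha p)$. The Taylor coefficients of the arcsine are nonnegative and sum to $\pi/2$. Thus $E$ is a power series in $\sin\alpha p$ whose coefficients have absolute sum at most $\|E\|_*$. Truncating it at order $J$ gives a trigonometric polynomial $\tilde E$ of degree at most $J$, with

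$$\|\tilde E\|_1\le\|E\|_*,\qquad|E-\tilde E|\le2^{-J}\|E\|_*\quad\text{on }|p|\le2\sqrt J.\tag{33}$$

We apply this to $\varepsilon_k$, for which $\|\varepsilon_k\|_*\le e^{\pi/8}-1<1/2$, and to $E_z$ of Eq. (1), for which $\|E_z\|_*\le e^\pi$.

For $T$ as above, define

$$\mathcal FT=\sum_kt_kF_k,\qquad\mathcal MT=-\sum_kt_ke^{-ik\alpha p}\,\tilde\varepsilon_k.\tag{34}$$

The map $\mathcal M$ raises the degree by at most $J$, and $\|\mathcal MT\|_1\le\|T\|_1/2$. On the interval, $\mathcal FT$ differs from $T-\mathcal MT$ by at most $2^{-J}\|T\|_1/2$.

Let $a_k$ be the coefficients of $T_*=\sum_{r=0}^{J-1}\mathcal M^r\tilde E_z$. This polynomial has degree at most $J^2$, and $\|T_*\|_1\le2e^\pi$. Since $T_*-\mathcal MT_*=\tilde E_z-\mathcal M^J\tilde E_z$, we obtain $|\mathcal FT_*-E_z|\le3e^\pi2^{-J}$ on the interval.

Outside the interval, both functions are bounded by $Ce^{2\alpha|p|}\le Ce^{p^2/4}$. After multiplication by $\phi_0$, this region contributes a norm $O(e^{-J})$. ∎

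Let $a_k^{(j)}$ be the coefficients for $z=i^j(1+i)\alpha$. Apply to the register the filter

$$\hat L=t_0\sum_{j=0}^3\sum_k\frac{a^{(j)}_k}{c_k}\,|j\rangle\langle k|,\qquad t_0=\frac{(\kappa_1/4)^b}{4e^\pi}=J^{-O(1)}.\tag{35}$$

Its Hilbert-Schmidt norm is at most 1. It can therefore be heralded by a unitary on $b+1$ qubits followed by measurements, which takes $O(d^2)$ gates [22].

On success, Eq. (31) becomes $2t_0[\,|\mathrm H\rangle+O(2^{-J})\,]$, plus the remainder. Taking $R=CJ$ makes the remainder $O(t_02^{-J})$. Integrating over the kept records, a whole trial succeeds with probability at least $t_0^2\kappa_1^b=J^{-O(1)}$.

We repeat the trial up to $J^{O(1)}$ times, and give every ancilla and logical circuit the error $\delta=2^{-CJ}$. Then $1/\theta$, $1/s$, $R$ and $d$ are all polynomial in $J$, and so is the cost. The total error is $O(2^{-J})$. This proves Proposition 2 and completes the proof of Eq. (3).

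## V. Discussions

### A. Optimality

The stellar rank shows that the exact generation of $|n\rangle$ needs $n$ photons [16], and Ref. [17] extends the method to approximate conversions. To complete the theorem, we give a short bound that is uniform in $n$.

With fewer than $n$ photons, every branch of a protocol has a wave function that is a Gaussian times a polynomial of degree below $n$. Gaussian unitaries and homodyne measurements preserve this form, and discarding a mode amounts to measuring it and forgetting the result. The output is thus a mixture of states $\hat U|\xi\rangle$, with $\hat U$ Gaussian and $|\xi\rangle$ supported below $n$ photons.

The fidelity of such a state with $|n\rangle$ is at most the probability that $\hat Y=\hat U\hat a^\dagger\hat a\hat U^\dagger-n$ is negative in the state $|n\rangle$. This observable has integer values and the form

$$\hat Y=y+A(\hat a^\dagger\hat a-n)+(\beta_1\hat a^\dagger+\beta_2\hat a^{\dagger2}+\mathrm{h.c.}).\tag{36}$$

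Here $A=\cosh2r$, where $r$ is the squeezing of $\hat U$, and $y=\langle\hat Y\rangle\ge(A-1)n\ge0$. Its second moment is

$$\mu^2=\langle\hat Y^2\rangle=y^2+(2n+1)|\beta_1|^2+(2n^2+2n+2)|\beta_2|^2.\tag{37}$$

If $\mu^2\le1/2$, Markov's inequality gives $\Pr(Y<0)\le1/2$.

Otherwise, use $A\le1+\mu$. On the Fock states within 2 of $n$, the norm of $\hat Y$ is at most

$$y+2A+2|\beta_1|\sqrt{n+3}+2|\beta_2|(n+4)\le13\mu.$$

Hence $\langle\hat Y^4\rangle\le169\mu^4$, and Hölder's inequality gives $\langle|\hat Y|\rangle\ge\mu/13$. Since $y\ge0$, the positive part of $Y$ has mean at least $\mu/26$. The Cauchy-Schwarz inequality then yields $\Pr(Y>0)\ge1/676$.

In both cases the fidelity is at most $1-1/676$, so the trace distance exceeds $10^{-3}$. The argument holds branch by branch, and so it also covers postselection.

### B. Success rate and fidelity

All conditioning takes place offline, on states with polylogarithmically many photons, and its failure probability is included in $\epsilon$. Every homodyne outcome in Sec. III is accepted. The target enters only through $n$ and the register state (10).

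The theorem also covers targets with unbounded photon number. If the weight above $n$ photons is at most $\epsilon^2$, truncation adds an error of at most $\epsilon$. For the two- and four-component cat states considered in Ref. [4], with amplitude $|\beta|\ge1$, it suffices to take $n=O(|\beta|^2+\log(1/\epsilon))$. More generally, any fixed state whose photon-number distribution decays exponentially costs only $\mathrm{polylog}(1/\epsilon)$ single photons.

### C. Experimental feasibility

The result concerns the scaling of an ideal protocol. No step uses infinite squeezing or a conditioning window of zero width. However, the protocol needs lossless storage, in-line Gaussian unitaries and fast feedforward, which go beyond the fixed circuit of Ref. [4].

Sections IV D–F rely on the conditional states being pure and known, so we make no claim of tolerance to loss. We have not bounded the classical computation. The constant in Eq. (3) has not been optimized and is large, so direct heralding should remain preferable for targets with a few photons.

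## VI. Conclusion

We have shown that single photons, Gaussian unitaries and homodyne feedforward generate any state of up to $n$ photons at cost $n\,\mathrm{polylog}(n/\epsilon)$, without postselection of the output. The worst-case cost therefore equals the stellar-rank bound up to a polylogarithmic factor, and photon counting is not needed to reach it. It remains open whether the logarithms can be removed at fixed error, and how much loss such a generator can tolerate.
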